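\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\xbar}{\overline{x}}
\newcommand{\dd}{\mathrm{d}}

\title{Finiteness for holomorphic field theories by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Williams's theorem that holomorphic field theories on $\CC^d$ are one-loop finite.
The proof is an induction on the number of edges of a Feynman graph, and rests on Taylor's theorem and the scaling action of $\CC^\times$.
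No Gaussian integral is evaluated and no space is compactified.
Since the shape of the graph plays no role, the same argument recovers Wang's theorem that these theories are finite at every loop order.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A perturbative quantum field theory is assembled from Feynman integrals, and as a rule these diverge where the vertices of a graph collide.
One regulates the integrals and subtracts {\em counterterms} before removing the regulator.
{\em Holomorphic field theories}, whose kinetic operator is $\dbar$ and whose interactions contain only holomorphic derivatives, are an exception.
Their Feynman integrands can be arbitrarily singular, and yet nothing needs to be subtracted.

In complex dimension one this was proved by Li \cite{LiFeynman, LiVertex}.
Costello and Li \cite{CL} treated one-loop graphs in higher dimensions in their work on open-closed BCOV theory.
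Williams \cite{Wil} then defined holomorphic theories in general and showed that on $\CC^d$ all of them are one-loop finite; see \cite{GRW} for an extension to topological-holomorphic theories.
His proof handles trees separately, reduces to wheels, and shows that wheels with at most $d$ vertices vanish.
The larger wheels are bounded by integrating by parts with specially chosen operators that depend on the Schwinger parameters, computing a Gaussian determinant, and estimating the remaining parameter integral.

Beyond one loop, Budzik, Gaiotto, Kulp, Wu and Yu \cite{BGKWY} studied Laman graphs.
Wang \cite{Wang} proved finiteness for all graphs, using Kirchhoff's formulas for the weighted graph Laplacian and a compactification of the space of Schwinger parameters.
His result has been extended to topological-holomorphic theories \cite{WW} and, by way of wonderful compactifications, to closed real-analytic K\"ahler manifolds \cite{WY1, WY2}.

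The purpose of this paper is to give a simpler proof of Williams's theorem, which we state as Theorem \ref{thm: main}.
The idea is to rescale a graph so that its largest Schwinger parameter becomes a constant.
The corresponding edge then carries a smooth kernel and can be absorbed into the test function, leaving a graph with one edge fewer.
It remains to integrate over the scale.
Invariance under the circle $U(1) \subset \CC^\times$ excludes power divergences in this integral, and contraction with the Euler vector field excludes a logarithmic one.
The entire convergence argument consists of Lemmas \ref{lem: euler} and \ref{lem: bound}.
It does not distinguish trees from wheels, or wheels from any other graph, so it gives all-loop finiteness with no further work.

The ingredients have a history.
The degree bound in Lemma \ref{lem: euler} is known: it appears for wheels in \cite{CL, Wil} and for general graphs in \cite{BGKWY, Wang}.
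Discarding Taylor terms by circle symmetry is the classical way to construct the principal value of $1/z^n$, see \cite{HL}.
Ordering the Schwinger parameters goes back to Hepp \cite{Hepp}, subtracting a Taylor polynomial from the test function is familiar from Epstein and Glaser \cite{EG}, and removing one edge at a time is in the spirit of Polchinski's flow equation \cite{Pol}.
What is new, to our knowledge, is that together they make the Gaussian calculations unnecessary.
We do not discuss the quantum master equation, anomalies, or curved manifolds.

\subsection*{Notation and conventions}

\begin{itemize}
\item For a multi-index $n$, the symbol $\partial^n$ denotes the holomorphic derivative $\prod_i (\partial/\partial z_i)^{n_i}$.
\item For a finite dimensional complex vector space $X$ we fix linear coordinates $x_i$.
We write $\dd x$ for Lebesgue measure and $\sS(X)$ for Schwartz space.
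\item We write $\iota$ for contraction with the Euler vector field $\sum_i \xbar_i \, \partial/\partial \xbar_i$.
It is a square-zero odd derivation and commutes with pullback along linear maps.
\item Functionals are evaluated on compactly supported fields.
Thus the Taylor components of an element of $\sO(\sE)$ are distributions, and limits are taken componentwise as distributions.
\end{itemize}

\section{A recollection of holomorphic field theories} \label{sec: theories}

We work in the setting of \cite[Section 3]{Wil}.
The fields of a holomorphic theory on $\CC^d$, $d \geq 1$, form the complex
\[
\sE = \left(\Omega^{0,*}(\CC^d) \otimes V_0, \; \dbar + Q^{hol}\right).
\]
Here $V_0$ is a finite dimensional graded vector space with a non-degenerate pairing, and $Q^{hol}$ is a holomorphic differential operator with constant coefficients.
The interaction is $I = \sum_{j \geq 3} I_j$, where $I_j$ is a finite sum of functionals
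\begin{equation} \label{eqn: vertex}
\xi \mapsto \int_{\CC^d} f(z) \, \dd^d z \wedge \partial^{n_1} \lambda_1(\xi) \wedge \cdots \wedge \partial^{n_j} \lambda_j(\xi), \qquad \lambda_i \in V_0^\vee .
\end{equation}
Neither $Q^{hol}$ nor the classical master equation will enter the argument.

In \cite[Section 3]{Wil} the coefficients $f$ are constants.
We ask only that $e^{-\delta |z|^2} f$ be a Schwartz function for every $\delta > 0$.
This is an infrared condition, which ensures that the regulated weights are defined in the first place.
Arbitrary holomorphic coefficients are treated in Remark \ref{rmk: growth}.

A functional is {\em holomorphically translation invariant} if it is annihilated by the operators $\partial/\partial z_i$, $\partial/\partial \zbar_i$ and $\overline{\eta}_i$, where $\overline{\eta}_i$ acts on fields by contraction with $\partial / \partial \zbar_i$.

\section{Regularization for theories on $\CC^d$}

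\subsection{Homotopy RG flow}

In Costello's formalism \cite[Chapter 2]{Cos}, renormalization group (RG) flow from scale $\epsilon$ to scale $L$ sends $I$ to
\[
W(P_{\epsilon<L}, I) = \sum_\Gamma \frac{\hbar^{g(\Gamma)}}{|\mathrm{Aut}(\Gamma)|} W_\Gamma(P_{\epsilon<L}, I).
\]
The graphs $\Gamma$ are connected, and $g(\Gamma)$ is the number of loops.
The weight $W_\Gamma$ is the contraction of a copy of $I$ at each vertex with the propagator $P_{\epsilon<L}$ on each internal edge and a field on each external edge.

All vertices are at least trivalent.
Hence finitely many graphs contribute to each Taylor component at each order in $\hbar$, and every graph with $g(\Gamma) \leq 1$ has an external edge.
For $g(\Gamma) \geq 2$ we omit the graphs with no external edge, that is, we work modulo constants.

\begin{thm} \label{thm: main}
Let $I$ be the interaction of a holomorphic theory on $\CC^d$.
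\begin{enumerate}
\item For every $L > 0$ the limit $I[L] = \lim_{\epsilon \to 0} W(P_{\epsilon<L}, I)$ exists in $\sO(\sE)[[\hbar]]$.
\item The family $\{I[L]\}$ is a prequantization of $I$.
That is, $I[L'] = W(P_{L<L'}, I[L])$ for $L < L'$, and as $L \to 0$ the functional $I[L]$ has an asymptotic expansion in local functionals with leading term $I$.
\item If $I$ is holomorphically translation invariant, then so is each $I[L]$.
\end{enumerate}
\end{thm}

Modulo $\hbar^2$ this is the main theorem of \cite{Wil}.
Convergence at higher orders was first proved in \cite{Wang}.
We use no result of either paper.

\subsection{The propagator}

The gauge fixing operator is $\dbar^* = \sum_i \overline{\eta}_i \, \partial/\partial z_i$.
Up to a constant, the heat kernel is
\[
K_t(z,w) = t^{-d} e^{-|z-w|^2/4t} \prod_{i=1}^d (\dd \zbar_i - \dd \wbar_i) \otimes \mathbf{C},
\]
where $\mathbf{C} \in V_0 \otimes V_0$ is inverse to the pairing.
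The propagator is $P_{\epsilon<L} = \int_\epsilon^L (\dbar^* \otimes 1) K_t \, \dd t$.
Substituting $u = 1/4t$, we see that it is a constant multiple of $\mathbf{C}$ times the pullback along $(z,w) \mapsto z - w$ of
\[
p_{\epsilon<L} = \beta \int_{1/4L}^{1/4\epsilon} u^{d} e^{-u|z|^2} \frac{\dd u}{u}, \qquad \beta = \iota(\dd \zbar_1 \wedge \cdots \wedge \dd \zbar_d).
\]
The coefficients of $\beta$ are linear in $\zbar$ and independent of $z$, so
\begin{equation} \label{eqn: derivative}
\partial^n p_{\epsilon<L} = (-1)^{|n|} \, \zbar^n \beta \int_{1/4L}^{1/4\epsilon} u^{d + |n|} e^{-u|z|^2} \frac{\dd u}{u}.
\end{equation}

\subsection{A simplification for graph weights} \label{sec: weights}

Let $\Gamma$ be a connected graph with internal edges $e = 1, \ldots, k$ and at least one external edge.
Let $X$ be the product of one copy of $\CC^d$ for each vertex, and let $\ell_e : X \to \CC^d$ be the difference of the positions of the two ends of $e$.
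By (\ref{eqn: vertex}), the value of $W_\Gamma(P_{\epsilon<L}, I)$ on given external fields is a finite sum of integrals
\begin{equation} \label{eqn: weight}
\int_X \Phi \wedge \ell_1^* (\partial^{n_1} p_{\epsilon<L}) \wedge \cdots \wedge \ell_k^* (\partial^{n_k} p_{\epsilon<L}).
\end{equation}
The form $\Phi$ is independent of $\epsilon$ and $L$.
It collects the constants, the volume forms $f \, \dd^d z$ at the vertices, and the derivatives of the external fields.
From now on we remember only the linear maps $\ell_e$ and forget the graph.

\begin{dfn}
{\em Edge data} consist of a finite dimensional complex vector space $X$, linear maps $\ell_1, \ldots, \ell_k : X \to \CC^d$, and multi-indices $n_1, \ldots, n_k$, where $k \geq 0$.
Given edge data, put
\begin{gather*}
q_e(x) = |\ell_e x|^2, \qquad q = q_1 + \cdots + q_k, \\
\alpha_e = \ell_e^*(\zbar^{n_e} \beta), \qquad \alpha = \alpha_1 \wedge \cdots \wedge \alpha_k, \qquad \dd \mu(u) = \prod_{e=1}^k u_e^{d + |n_e|} \frac{\dd u_e}{u_e}.
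\end{gather*}
A family of smooth functions $\varphi$ on $X$ is {\em moderate} if, for each $\delta > 0$, the functions $e^{-\delta q} \varphi$ form a bounded subset of $\sS(X)$.
The {\em analytic weight} of a moderate function is
\[
F(u; \varphi) = \int_X \alpha(x) \, e^{-\sum_e u_e q_e(x)} \varphi(x) \, \dd x, \qquad u \in (0,\infty)^k.
\]
Here $\alpha$ is integrated coefficient by coefficient, so $F$ takes values in the exterior algebra on the $\dd \xbar_i$, which we give its standard norm.
\end{dfn}

The coefficients of the form $\Phi$ in (\ref{eqn: weight}) are moderate.
Indeed, all their derivatives are $O(e^{\delta |x|^2})$ for every $\delta > 0$.
On the support of $\Phi$ we have $|x|^2 \leq C(1 + q(x))$, because $\Gamma$ is connected and a vertex with an external edge is confined to a compact set.

By (\ref{eqn: derivative}), the integral (\ref{eqn: weight}) is therefore a fixed linear combination of components of integrals
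\begin{equation} \label{eqn: box}
\int_{[1/4L, \, 1/4\epsilon]^k} F(u; \varphi) \, \dd \mu(u)
\end{equation}
with $\varphi$ moderate.
The regulator now appears only in the domain of integration.

\subsection{Convergence of the analytic weights}

The form $\alpha$ has type $(0,r)$, and its coefficients are homogeneous polynomials of degree $h$ in $\xbar$ alone, where
\[
r = k(d-1), \qquad h = \sum_e (|n_e| + 1).
\]
The measure $\dd \mu$ is homogeneous of degree $\sum_e (d + |n_e|) = h + r$.
We need one algebraic observation and one estimate.

\begin{lem} \label{lem: euler}
If $k \geq 1$ and $\alpha \neq 0$, then $r < \dim_\CC X$.
\end{lem}

\begin{proof}
Since $\iota^2 = 0$ we have $\iota \beta = 0$, and hence $\iota \alpha = 0$.
Choose $x$ with $\alpha(x) \neq 0$.
Then $r \leq \dim_\CC X$, and $x \neq 0$ because $h \geq 1$.
Contraction with a nonzero vector is injective on the top exterior power, so $r \neq \dim_\CC X$.
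\end{proof}

\begin{lem} \label{lem: bound}
For any edge data and any $a > 0$, the quantity
\[
J_a(\varphi) = \int_{[a,\infty)^k} |F(u;\varphi)| \, \dd \mu(u)
\]
is bounded as $\varphi$ ranges over a moderate family.
\end{lem}

\begin{proof}
We induct on $k$.
If $k = 0$, a moderate family is bounded in $\sS(X)$ and $J_a(\varphi) = |\int \varphi \, \dd x|$, so the claim holds.

Let $k \geq 1$.
We begin with two reductions.
Shifting every $u_e$ by $a/2$, and using $u_e \leq 2(u_e - a/2)$ for $u_e \geq a$, gives $J_a(\varphi) \leq 2^{h+r} J_{a/2}(e^{-aq/2}\varphi)$.
As $a$ is arbitrary, we may assume that $\varphi$ ranges over a bounded subset of $\sS(X)$.
Next, $\alpha$ and the $q_e$ are pulled back from $X/Z$, where $Z = \bigcap_e \ker \ell_e$, and integration along $Z$ is a continuous map $\sS(X) \to \sS(X/Z)$.
So we may replace $X$ by $X/Z$, which makes $q$ positive definite.
Put $N = \dim_\CC X$.
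We may assume $\alpha \neq 0$, and then $r < N$ by Lemma \ref{lem: euler}.

{\em Rotation.}
The substitution $x \mapsto e^{i\theta} x$ preserves $\dd x$ and each $q_e$, and multiplies the coefficients of $\alpha$ by $e^{-ih\theta}$.
Hence $F(u; x^b \xbar^c) = 0$ unless $|b| - |c| = h$.
In particular $F(u; T\varphi) = 0$, where $T\varphi$ is the Taylor polynomial of $\varphi$ at the origin of degree $h-1$.

{\em Dilation.}
For $s \geq a$ put
\[
\psi_s(x) = s^{h/2} (\varphi - T\varphi)(x/\sqrt{s}).
\]
Replacing $\varphi$ by $\varphi - T\varphi$ and substituting $x \mapsto x/\sqrt{s}$ gives
\begin{equation} \label{eqn: scaling}
F(su; \varphi) = s^{-N-h} F(u; \psi_s).
\end{equation}
By Taylor's theorem, a derivative of $\psi_s$ of order $j < h$ is bounded by $C |x|^{h-j} \sup |\nabla^h \varphi|$.
A derivative of order $j \geq h$ is bounded by $a^{(h-j)/2} \sup |\nabla^j \varphi|$.
Thus each derivative of $\psi_s$ is $O((1+|x|)^h)$, uniformly in $s$ and $\varphi$.

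{\em Removing an edge.}
The domain $[a,\infty)^k$ is the union of $k$ regions, according to which coordinate is smallest.
After relabeling the edges, it suffices to treat the region where $u_k$ is smallest.
Let a prime refer to the edge data on $X$ with the last edge deleted.
On our region
\[
u = s \cdot (v, 1), \qquad s \geq a, \quad v \in [1,\infty)^{k-1}, \qquad \dd \mu(u) = s^{h+r} \frac{\dd s}{s} \, \dd \mu'(v).
\]
Absorb the last edge into the test function by writing $e^{-q_k} \psi_s \, \alpha_k = \sum_A \varphi_{s,A} \, \dd \xbar_A$.
Then (\ref{eqn: scaling}) reads
\[
F(u; \varphi) = s^{-N-h} \sum_A F'(v; \varphi_{s,A}) \wedge \dd \xbar_A .
\]
The quadratic form $\delta q' + q_k$ is positive definite for every $\delta > 0$.
By the bounds on $\psi_s$, the functions $\varphi_{s,A}$, for all $s$, $A$ and $\varphi$ together, form a moderate family for the primed data.
By induction the numbers $J'_1(\varphi_{s,A})$ are bounded, so the contribution of our region to $J_a(\varphi)$ is at most
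\[
\int_a^\infty s^{r-N} \sum_A J_1'(\varphi_{s,A}) \, \frac{\dd s}{s} \; \leq \; C \int_a^\infty s^{r-N} \, \frac{\dd s}{s}.
\]
This is finite because $r < N$.
\end{proof}

\begin{eg}
For a wheel with $k$ vertices, $X/Z$ has dimension $N = d(k-1)$, so $N - r = k - d$.
The two cases $k \leq d$ and $k > d$ of \cite{Wil} are thus the two sides of a single inequality.
Whenever the integral over the scale $s$ would diverge, the form $\alpha$ is zero.
\end{eg}

\subsection{The prequantization}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(1) By Lemma \ref{lem: bound} with $a = 1/4L$ and dominated convergence, the integral (\ref{eqn: box}) tends, as $\epsilon \to 0$, to the absolutely convergent integral
\begin{equation} \label{eqn: limit}
\int_{[1/4L, \, \infty)^k} F(u;\varphi) \, \dd \mu(u).
\end{equation}
So each $W_\Gamma(P_{\epsilon<L}, I)$ converges on every compactly supported input.
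By the Banach--Steinhaus theorem the limit is a distribution, and the convergence is uniform on bounded sets.

(2) For $\epsilon > 0$ one has $W(P_{\epsilon<L'}, I) = W(P_{L<L'}, W(P_{\epsilon<L}, I))$.
Graph by graph, this identity is the result of cutting the range of each $u_e$ at $1/4L$ and expanding.
The integrals (\ref{eqn: limit}) converge absolutely, so the same subdivision is valid at $\epsilon = 0$, where it gives $I[L'] = W(P_{L<L'}, I[L])$.

We turn to the expansion at small $L$.
The graphs with no internal edge contribute $I$.
For any other graph with $\alpha \neq 0$, integrate $\varphi$ along $Z$, which is now the small diagonal.
We obtain a moderate function $\widetilde\varphi$ on $X/Z$, a space of dimension $N > r$.
With $s = 1/4L$, rescaling $u$ and $x$ turns (\ref{eqn: limit}) into
\[
s^{h/2 + r - N} \int_{[1,\infty)^k} F\big(u; \widetilde\varphi(\,\cdot\,/\sqrt{s})\big) \, \dd \mu(u).
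\]
For any $M$ write $\widetilde\varphi(x/\sqrt{s}) = \sum_{j < M} s^{-j/2} \widetilde\varphi_j(x) + s^{-M/2} R_s(x)$, where $\widetilde\varphi_j$ is the Taylor term of degree $j$.
The polynomials $\widetilde\varphi_j$ are moderate, and by Taylor's theorem so is the family $\{R_s\}_{s \geq 1}$.
Lemma \ref{lem: bound} therefore gives an asymptotic expansion in powers of $L^{1/2}$.
Its coefficients are linear combinations of derivatives of $\widetilde\varphi$ at the origin.
These are integrals of derivatives of $\varphi$ over the small diagonal, so they are local functionals of the external fields.
The terms with $j < h$ vanish by rotation, so the weight is $O(L^{N-r})$.
Hence $I[L] = I + O(L)$.

(3) Let $D$ be one of $\partial/\partial z_i$, $\partial/\partial \zbar_i$, $\overline{\eta}_i$, and suppose $DI = 0$.
In the weight of a graph, apply $D$ to each half-edge in turn and add the results.
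Grouping the terms by vertices gives zero.
The two terms from an internal edge cancel, because the propagator is pulled back along $z - w$ and so $(D \otimes 1 + 1 \otimes D) P_{\epsilon<L} = 0$.
The terms that remain come from external edges, and show that $D W_\Gamma(P_{\epsilon<L}, I) = 0$.
Since $D$ preserves compactly supported fields, this identity passes to the limit $\epsilon \to 0$.
\end{proof}

\begin{rmk} \label{rmk: growth}
If the coefficients $f$ in (\ref{eqn: vertex}) are arbitrary entire functions, the integrals (\ref{eqn: weight}) may diverge at infinity even for $\epsilon > 0$.
The usual remedy is to multiply the propagator by $\chi(z-w)$, where $\chi$ is smooth, even, compactly supported, and equal to $1$ near the origin.
By the Leibniz rule the weights are again sums of integrals (\ref{eqn: weight}), with $\chi$ and its derivatives included in $\Phi$.
Now $\Phi$ has compact support, so its coefficients are moderate.
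With this propagator, Theorem \ref{thm: main} and its proof hold with no growth condition on $f$.
\end{rmk}

\end{document}
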